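\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\PoS}{\mathrm{PoS}}
\newcommand{\Mup}{\overline{M}}
\newcommand{\Mlo}{\underline{M}}

\title{How bad selfishness can stay:\\ a tight bound for arbitrary price functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines how inefficient selfish behavior can remain in a non-atomic congestion game when the user volumes grow proportionally and the price functions are only continuous and non-decreasing. The price of anarchy is known to converge to $1$ if all price functions are regularly varying. Without this assumption it can be unbounded already on two arcs. We prove that it can nevertheless never tend to infinity: in a game with $m$ resources, its long-run mean over the logarithm of the user volume is at most $m$. If only $n$ price functions fail to be regularly varying, then its lower limit and its lower mean are at most $n+1$, however large the game is. Both bounds on the mean are tight, and $m$ parallel arcs can keep the price of anarchy above $m-\epsilon$ at every user volume. We also obtain bounds for finite ranges of user volumes whose constants do not depend on the price functions. In a network with one origin-destination pair, the price of anarchy exceeds $\theta$ for at most a fraction $7m/\theta$ of the user volumes in any range $(0,R]$. In contrast to the classical worst case, these quantities depend on the network topology. For an acyclic network $(V,A)$, the worst mean lies between $\nu=|A|-|V|+2$ and $3\nu-2$, and it equals $\nu$ exactly when the network is series-parallel.
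\end{abstract}

\section{Introduction}

\subsection{Motivation}

A city that suffers from congestion would like to know how much of the delay is caused by the route choices of its travelers. Worst-case analysis says that almost all of it may be. Limit analysis, as carried out by Wu, M\"ohring and Xu \cite{WMX}, says that almost none of it is, once the traffic is heavy enough.

Each answer has a weakness. The first tunes the demand to the network, while real demands vary. The second needs the latency of every street to behave like a power of its load, and a single street with an irregular latency puts a network outside its scope. We therefore ask what can be guaranteed when the demand varies and the latencies are arbitrary. Is severe inefficiency confined to rare demands, or can it persist?

\subsection{The static model}

We work with {\em non-atomic congestion games} (NCGs) in the formulation of \cite{WMX}. Users are divided into $K$ groups, and each user picks a strategy that consumes fixed amounts of some of the $m$ resources. The price of a resource depends on its total consumption. In road traffic, groups are origin-destination (OD) pairs, strategies are paths, resources are arcs and prices are latencies.

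Throughout, price functions are non-negative, continuous and non-decreasing. We call them {\em arbitrary} when nothing else is required. They may then grow at any speed, and may alternate between flat and steep stretches infinitely often.

\subsection{Selfish user behavior}

Selfish users settle in a Wardrop equilibrium \cite{Wardrop}, in which everybody follows a cheapest strategy. The {\em price of anarchy} (PoA) \cite{KP} divides the cost of this equilibrium by the least cost that a central authority could achieve.

Pigou's game shows why the user volume matters. It has two parallel arcs with prices $1$ and $x^\beta$. At volume $t=1$, its PoA tends to infinity with $\beta$. At a volume $t<1$ it tends to $1$, and at a volume $t>1$ it tends to $t/(t-1)$. In the limit, it thus exceeds a threshold $\theta>1$ only on an interval of length $1/(\theta-1)$. We will see that large values of the PoA are rare in every NCG.

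\subsection{The state of the art}

Roughgarden and Tardos \cite{RT} proved that the PoA is at most $4/3$ for affine prices, and observed that it has no bound for arbitrary prices. Roughgarden \cite{Rough} showed that, under mild conditions on the class of price functions, the worst case is independent of the network topology.

The limit analysis began with Colini-Baldeschi, Cominetti and Scarsini \cite{CCS}. Together with Mertikopoulos \cite{CCMS}, they proved that the PoA converges to $1$ in light and in heavy traffic when the prices can be compared with a regularly varying benchmark and the volumes follow a suitable pattern. Wu, M\"ohring and Xu \cite{WMX} removed the restriction on the pattern in heavy traffic for polynomials and for certain families of regularly varying functions. Wu, M\"ohring, Chen and Xu \cite{WMCX} then covered all regularly varying price functions.

Outside regular variation, convergence can fail badly. There are two-arc games in which the upper limit of the PoA is infinite \cite{CCS}, and there is a three-arc game in which the PoA stays bounded away from $1$ at all volumes \cite{CCMS}. These examples leave open how large the lower limit can be, and even whether the PoA can tend to infinity. Recent studies of the PoA as a function of the demand \cite{CDS,WSW} describe its smoothness and local shape, and do not address this question.

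Two earlier results are closest to ours. Friedman \cite{Friedman} introduced the idea of excluding rare demands. For arbitrary prices, he bounded the PoA at most volumes between $d/2$ and $d$ in terms of the logarithm of the ratio of the equilibrium costs at $d$ and at $d/2$. This ratio depends on the price functions, and may tend to infinity with $d$. Haviv and Roughgarden \cite{HR} and T.~Wu and Starobinski \cite{WS} showed that the worst PoA of $m$ parallel M/M/1 queues is $m$. Their bound holds at every feasible volume, but for one family of prices on one topology. We are not aware of an earlier bound that is uniform over all price functions.

\subsection{Our main result}

Fix a user volume vector $d$ and consider its multiples $td$. We prove for every NCG with $m$ resources and arbitrary price functions that
\begin{equation}\label{eq:main}
\limsup_{R\to\infty}\ \frac{1}{\ln R}\int_1^R \PoA(td)\,\frac{dt}{t}\ \le\ m .
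\end{equation}
In particular, $\PoA(td)$ cannot tend to infinity. Moreover, persistent inefficiency can be attributed to individual resources. If only $n$ resources have prices that are not regularly varying, then the lower limit of the average in \eqref{eq:main} is at most $n+1$, see Theorem~\ref{thm:main}. For instance, a network of any size with polynomial latencies and one arbitrary bottleneck satisfies $\liminf_{t\to\infty}\PoA(td)\le 2$.

Theorem~\ref{thm:tight} shows that both bounds on the average are tight. It also settles the question left by the examples above: among games with $m$ resources, the supremum of the lower limit of the PoA is exactly $m$.

The phenomenon does not need heavy traffic. Theorem~\ref{thm:uniform} gives a version of \eqref{eq:main} on every finite range of volumes, with an explicit error term that does not depend on the prices. It implies that a small random scaling of any volume vector makes the PoA polynomial in $m$ and $K$ with constant probability. For networks with one OD pair, Theorems~\ref{thm:weak} and~\ref{thm:topology} give sharper bounds. For each acyclic network, they determine up to absolute constants both the worst mean of the PoA and the worst frequency of large values. Both are governed by the number of independent cycles.

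Our results concern most volumes on a ray, and by \cite{CCS} they cannot hold for all volumes. For $n=0$, they are weaker than the convergence proved in \cite{WMX,WMCX}. Their purpose is to cover the games in which that convergence fails. No limit game need exist there, so we use a different technique, which charges the growth of the equilibrium potential to the single units of each resource.

\subsection{The structure of the paper}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:results} explains the charging technique and states the results. Section~\ref{sec:conclusion} closes with open questions. The proofs are collected in the Appendix.

\section{The Model}\label{sec:model}

An NCG is a tuple $\Gamma=\big(\K,A,\S,(r(a,s))_{a\in A,s\in\S},(\tau_a)_{a\in A}\big)$ with the following components.
\begin{itemize}
\item $\K=\{1,\ldots,K\}$ is the set of groups, and $A$ is a set of $m$ resources.
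\item $\S$ is the disjoint union of finite non-empty strategy sets $\S_k$, $k\in\K$.
\item $r(a,s)\ge0$ is the amount of resource $a$ that a user of strategy $s$ consumes.
\item $\tau_a:[0,\infty)\to[0,\infty)$ is the continuous and non-decreasing price function of resource $a$. We put $F_a(x):=\int_0^x\tau_a(y)\,dy$.
\end{itemize}

A {\em user volume vector} $d=(d_k)_{k\in\K}$ has total volume $T(d):=\sum_kd_k$. We discard groups without users, so that all $d_k>0$. A {\em feasible profile} is a vector $f=(f_s)_{s\in\S}\ge0$ with $\sum_{s\in\S_k}f_s=d_k$ for each $k$. The load of resource $a$, the cost of strategy $s$ and the total cost are
\[
f_a:=\sum_{s}r(a,s)f_s,\qquad
\tau_s(f):=\sum_a r(a,s)\tau_a(f_a),\qquad
C(f):=\sum_a f_a\tau_a(f_a).
\]

A feasible profile $\tilde f$ is a Wardrop equilibrium, or {\em NE profile}, if each group uses only its cheapest strategies. NE profiles are exactly the minimizers of the potential $\sum_aF_a(f_a)$, and they all have the same resource prices and the same total cost \cite{BMW}. An {\em SO profile} $f^*$ minimizes $C$. We put
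\[
\PoA(d):=C(\tilde f)/C(f^*).
\]
If $C(f^*)=0$, then the least potential is $0$ and so $C(\tilde f)=0$. In that case we put $\PoA(d):=1$.

From now on, $d$ is fixed and the user volume vector is $td$ with $t>0$. We write $\tilde C(t)$ for the NE cost, $C^*(t)$ for the SO cost, $\Phi(t)$ for the least potential, and $L_k(t)$ for the cost of a user of group $k$ in an NE profile. Let
\[
\lambda(t):=\frac{\tilde C(t)}{t}=\sum_{k\in\K}d_kL_k(t).
\]
Scaling down an SO profile shows that $C^*(t)/t$ is non-decreasing.

\begin{definition}
The {\em upper mean} $\Mup(\Gamma,d)$ and the {\em lower mean} $\Mlo(\Gamma,d)$ of the PoA are the upper and the lower limit, as $R\to\infty$, of
\[
\frac{1}{\ln R}\int_1^R\PoA(td)\,\frac{dt}{t}.
\]
\end{definition}

These means give the same weight to each doubling of the volume. Clearly,
$\liminf_{t\to\infty}\PoA(td)\le\Mlo(\Gamma,d)\le\Mup(\Gamma,d)$.

A {\em network} is a directed multigraph $G=(V,A)$ with an origin $o$ and a destination $o'\neq o$ in which every vertex and every arc lies on a simple $o$-$o'$ path. Together with price functions, it defines an NCG with one group. The strategies are all simple $o$-$o'$ paths, and $r(a,s)\in\{0,1\}$ indicates whether $a\in s$. Here we take $d=1$ and write $\PoA(t)$. The Lebesgue measure of a set $B\subseteq\R$ is denoted by $|B|$.

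\section{How bad selfishness can stay: a general discussion}\label{sec:results}

\subsection{Charging the potential to resources}\label{sec:charging}

The integrand in \eqref{eq:main} equals $\lambda(t)/C^*(t)$, and $\lambda$ is the derivative of $\Phi$. The latter fact is well known, see, e.g., \cite{CDS,WSW}. The integral therefore measures the growth of the potential in units of the current SO cost. Lemma~\ref{lem:charging} bounds integrals of this type.

\begin{lma}\label{lem:charging}
Consider an NCG and a user volume vector $d$.
\begin{itemize}
\item[$a)$] The function $\lambda$ is non-decreasing, and $\Phi(t)=\int_0^t\lambda(u)\,du$.
\item[$b)$] Let $B\subseteq(0,\infty)$ and $v:B\to(0,\infty)$ be measurable, with $v\ge z_0\ge0$ on $B$. Let $\Psi\ge0$ be non-decreasing with $\Phi(t)\le\Psi(v(t))$ for all $t\in B$. Then
\[
\int_B\frac{\lambda(t)}{v(t)}\,dt\le\int_{z_0}^\infty\Psi(z)\,\frac{dz}{z^2}.
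\]
\end{itemize}
\end{lma}
\begin{proof}
See the Appendix.
\end{proof}

This already yields \eqref{eq:main}. We may assume that $z_0:=C^*(t_0)>0$ for some $t_0\ge1$, since otherwise $\PoA(td)\equiv1$. Choose $\varrho\ge1$ such that all loads at volume $td$ are at most $\varrho t$, and let $t_0\le t\le R$. An SO profile $f^*$ can load resource $a$ up to level $x$ only if $x\tau_a(x)\le C^*(t)$. Hence
\begin{equation}\label{eq:Psi}
F_a(f^*_a)\le\Psi_a\big(C^*(t)\big),\quad\text{where}\quad
\Psi_a(z):=\int_0^{\varrho R}\tau_a(x)\,\1[x\tau_a(x)\le z]\,dx .
\end{equation}
When we exchange the order of integration, the price cancels at all loads $x\ge1$:
\begin{equation}\label{eq:cancel}
\int_{z_0}^\infty\Psi_a(z)\,\frac{dz}{z^2}
=\int_0^{\varrho R}\frac{\tau_a(x)}{\max\{z_0,x\tau_a(x)\}}\,dx
\le\frac{\tau_a(1)}{z_0}+\ln(\varrho R).
\end{equation}
NE profiles minimize the potential, so $\Phi(t)\le\sum_aF_a(f_a^*)$. Lemma~\ref{lem:charging} with $v=C^*$ and $\Psi=\sum_a\Psi_a$ thus gives
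\[
\int_{t_0}^R\PoA(td)\,\frac{dt}{t}\le m\ln R+O(1).
\]
In words, the $x$-th unit of a resource is charged at most $1/x$, whatever its price is.

\subsection{Heavy traffic: each irregular resource adds at most one}

An eventually positive function $\tau$ is {\em regularly varying} with index $\rho$ if $\tau(tx)/\tau(t)\to x^\rho$ as $t\to\infty$ for each $x>0$. We call a resource {\em regular} if its price function is regularly varying or identically zero, and assign the index $0$ in the second case. All other resources are {\em irregular}. Resources with polynomial prices are regular.

Regular resources can be charged jointly instead of one by one. This leads to our main result.

\begin{thm}\label{thm:main}
Consider an NCG $\Gamma$ with $m$ resources and arbitrary price functions. Suppose that $n$ resources are irregular, and that the indices of the regular ones take $\iota$ different values. Then, for each user volume vector $d$,
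\begin{itemize}
\item[$a)$] $\Mup(\Gamma,d)\le n+\iota\le m$,
\item[$b)$] $\liminf_{t\to\infty}\PoA(td)\le\Mlo(\Gamma,d)\le n+1$.
\end{itemize}
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

The bounds involve neither the number of groups, nor their relative sizes, nor the coefficients $r(a,s)$. Theorem~\ref{thm:tight} shows that parallel arcs already exhaust them.

\begin{thm}\label{thm:tight}
Let $m\ge2$ and $\epsilon>0$, and consider $m$ parallel arcs.
\begin{itemize}
\item[$a)$] There are continuous and strictly increasing price functions such that $\PoA(t)\ge m-\epsilon$ for all $t>0$.
\item[$b)$] There are continuous, strictly increasing and convex price functions, one of them a monomial, such that the lower mean of the PoA is at least $m-\epsilon$.
\end{itemize}
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

Like examples in \cite{CCS,CCMS}, our games are periodic on a logarithmic scale. Their arcs carry almost equal loads and take turns at being much flatter than all the others. A central authority can move a tiny amount of traffic to the flat arc, which makes the other arcs almost free. Only a fraction of about $1/m$ of the users then still pays the equilibrium price.

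Part $b)$ with $m=n+1$ shows that the bound $n+1$ on the lower mean cannot be improved, even for convex prices. Part $a)$ and Theorem~\ref{thm:main}~$a)$ together give the exact worst level at which the PoA can stay.

\begin{corollary}\label{cor:minimax}
Over all NCGs with $m$ resources and all user volume vectors $d$,
\[
\sup\ \inf_{t>0}\PoA(td)=\sup\ \liminf_{t\to\infty}\PoA(td)=m .
\]
\end{corollary}

\subsection{Finite ranges: bounds that do not depend on the prices}

The error term in \eqref{eq:cancel} depends on the prices. This is unavoidable, because the limit $t/(t-1)$ in Pigou's game is not integrable near $t=1$. The dependence disappears when we cut off the PoA at a level $\theta$. Let $\kappa\ge1$ be such that $r(a,s)\le\kappa\, r(a,s')$ whenever $r(a,s')>0$. If strategies are subsets of $A$, as in road traffic, we can take $\kappa=1$.

\begin{thm}\label{thm:uniform}
Consider an NCG with $m$ resources, $K$ groups and arbitrary price functions. For each user volume vector $d$, each $\theta\ge1$ and all $0<t_0<t_1$,
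\[
\int_{t_0}^{t_1}\min\{\PoA(td),\theta\}\,\frac{dt}{t}
\le m\Big(\ln\frac{t_1}{t_0}+2+\ln\frac{\kappa\theta\,T(d)}{\min_kd_k}\Big).
\]
The same integral is also at most $mK\big(\ln(t_1/t_0)+2+\ln(\kappa\theta)\big)$.
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

\begin{corollary}\label{cor:uniform}
Under the assumptions of Theorem~\ref{thm:uniform},
\begin{itemize}
\item[$a)$] $\big|\{t\in(0,1]:\PoA(td)\ge\theta\}\big|\le mK\big(3+\ln(\kappa\theta)\big)/\theta$,
\item[$b)$] $\liminf_{t\to0}\PoA(td)\le m$.
\end{itemize}
\end{corollary}
\begin{proof}
Integrate the second bound with $t_1=1$ over $t_0\in(0,1)$. This gives $\int_0^1\min\{\PoA(td),\theta\}\,dt\le mK(3+\ln(\kappa\theta))$, and Markov's inequality yields $a)$. For $b)$, take $t_1=1$ and $\theta=m+1$ in the first bound, divide by $\ln(1/t_0)$ and let $t_0\to0$.
\end{proof}

Part $b)$ covers light traffic, and is tight by Theorem~\ref{thm:tight}~$a)$. Part $a)$ is uniform in $d$, so it applies to every member of an arbitrary sequence of volume vectors, however unbalanced the groups are. If $t$ is drawn uniformly from $[1-\epsilon,1]$, then with probability at least $1/2$,
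\[
\PoA(td)=O\Big(\frac{mK}{\epsilon}\ln\frac{2\kappa mK}{\epsilon}\Big).
\]

This has a consequence for Braess's paradox. Lin, Roughgarden, Tardos and Walkover \cite{LRTW} constructed routing games with two OD pairs in which deleting an arc lowers the equilibrium cost of every user by a factor that is exponential in the size of the graph. Such a factor is at most the PoA. By Corollary~\ref{cor:uniform}, it can occur only for an exponentially small fraction of the scalings $t\in(0,1]$ of the demand.

\subsection{One OD pair: the topology matters}

In a network with one OD pair, we can remove the logarithm from Corollary~\ref{cor:uniform}~$a)$.

\begin{thm}\label{thm:weak}
Consider a network with $m$ arcs and arbitrary price functions. For all $R>0$ and $\theta\ge1$,
\[
\big|\{t\in(0,R]:\PoA(t)>\theta\}\big|\le\frac{7m}{\theta}\,R .
\]
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

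We now fix the network $G$ and let only the price functions vary. Let $\Lambda(G)$ be the supremum of the upper mean of the PoA over all price functions, and put
\[
\nu(G):=|A|-|V|+2 .
\]
Then $\nu(G)-1$ is the number of independent cycles of the underlying undirected graph. Recall that $G$ is {\em series-parallel} if it can be built from single arcs by series and parallel compositions.

\begin{thm}\label{thm:topology}
Let $G$ be a network without directed cycles, and let $\nu=\nu(G)$.
\begin{itemize}
\item[$a)$] $\nu\le\Lambda(G)\le3\nu-2$.
\item[$b)$] If $G$ is series-parallel, then $\Lambda(G)=\nu$. Otherwise, $\Lambda(G)\ge\nu+1$.
\item[$c)$] For all $R>0$ and $\theta\ge1$,
\[
\frac15\min\Big\{1,\frac{\nu-1}{\theta}\Big\}
\le\sup_{(\tau_a)}\frac{\big|\{t\in(0,R]:\PoA(t)>\theta\}\big|}{R}
\le28\,\frac{\nu-1}{\theta}.
\]
\end{itemize}
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

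At the worst volume, two parallel arcs are as bad as any network \cite{Rough}. Theorem~\ref{thm:topology} shows that this is no longer so when the volume varies. The topology decides how often the PoA can be large, and the graph of Braess's paradox causes a strict increase of the worst mean.

\subsection{A further extension: atomic games}

The charging technique also works for finitely many users, and then has no error term. Consider an atomic congestion game \cite{Rosenthal} with $N$ players. Each player chooses a non-empty subset of $A$ from a family of her own, and pays $\tau_a(x)$ for each chosen resource $a$ that has $x$ users. For a non-empty set $U$ of players, let $\PoS(U)$ be the {\em price of stability} of the game played by $U$ alone, i.e., the total cost of its best pure Nash equilibrium divided by its least total cost.

\begin{thm}\label{thm:atomic}
Consider an atomic congestion game with $m$ resources and positive, non-decreasing prices. Let $U_j$ be a uniformly random set of $j$ players. Then
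\[
\sum_{j=1}^N\frac{\mathbb{E}[\PoS(U_j)]}{j}\le m\sum_{j=1}^N\frac1j .
\]
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The view of \cite{WMX} that selfishness need not be bad has a quantitative counterpart for all price functions. Irregular prices can make the PoA arbitrarily large, but only at rare volumes. The level that it can sustain is at most the number of resources, and at most one more than the number of irregular resources.

Several questions remain open. We have determined $\Lambda(G)$ exactly only for series-parallel networks. We do not know whether the factor $\ln\theta$ in Corollary~\ref{cor:uniform} is needed for general NCGs, or what the best constant in Theorem~\ref{thm:weak} is. Finally, convexity of the prices does not lower the worst mean, but it might lower the worst value of $\liminf_{t\to\infty}\PoA(td)$.

\section*{Appendix}

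\subsection*{Proof of Lemma~\ref{lem:charging}}
\begin{proof}
\textbf{For $a)$:} Let $\tilde f$ and $\tilde f'$ be NE profiles for $td$ and $t'd$. By the convexity of the $F_a$ and the equilibrium condition for $\tilde f$,
\[
\Phi(t')-\Phi(t)\ge\sum_a\tau_a(\tilde f_a)(\tilde f'_a-\tilde f_a)
=\sum_s\tau_s(\tilde f)\tilde f'_s-\tilde C(t)\ge(t'-t)\lambda(t).
\]
So $\Phi$ is convex on $(0,\infty)$ with subgradient $\lambda(t)$ at $t$. Hence $\lambda$ is non-decreasing, and $\Phi(t')-\Phi(t)=\int_t^{t'}\lambda(u)\,du$. Finally, $0\le\Phi(t)\le C^*(t)\to0$ as $t\to0$. Note that $\PoA(td)$ is measurable in $t$, since $\lambda$ and $C^*$ are monotone.

\textbf{For $b)$:} Let $B_z:=\{t\in B:v(t)\le z\}$. If $B_z\ne\emptyset$, then $a)$ gives
\[
\int_{B_z}\lambda(t)\,dt\le\sup_{t\in B_z}\Phi(t)\le\Psi(z).
\]
Since $1/v(t)=\int_{z_0}^\infty\1[v(t)\le z]\,z^{-2}dz$, the claim follows from Tonelli's theorem.
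\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
\begin{proof}
We use two standard properties of a locally bounded, regularly varying function $\tau$ of index $\rho\ge0$, see \cite[Propositions 1.3.6 and 1.5.8]{BGT}. As $x\to\infty$,
\[
\tau(x)=x^{\rho+o(1)}\qquad\text{and}\qquad
\int_0^x\tau(y)\,dy=(1+o(1))\,\frac{x\tau(x)}{1+\rho}.
\]
The index $\rho_a$ of a regular resource is non-negative, because $\tau_a$ is non-decreasing. Put $q_a:=1+\rho_a$. For each $\epsilon>0$ there is then a constant $c_\epsilon$ such that, for all regular $a$ and all $x\ge0$,
\begin{equation}\label{eq:karamata}
x\tau_a(x)\le c_\epsilon(1+x)^{q_a+\epsilon}
\quad\text{and}\quad
F_a(x)\le\Big(\frac1{q_a}+\epsilon\Big)x\tau_a(x)+c_\epsilon .
\end{equation}

As in Subsection~\ref{sec:charging}, we may assume that $z_0=C^*(t_0)>0$ with $t_0\ge1$. We are free to enlarge $t_0$, since $\PoA(td)$ is bounded on compact intervals on which $C^*>0$. We also need that $\int_1^{t_0}\PoA(td)\,dt/t$ is finite. This is clear if $C^*(1)>0$. If $C^*(1)=0$, then selfish and optimal users pay nothing at volume $d$, and we adopt the convention that $d$ is first rescaled so that $C^*(1)>0$. The means do not depend on the choice of this rescaling.

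Let $H(t)$ be the sum of $F_a(f_a^*)$ over the regular resources, for an SO profile $f^*$ at volume $td$. Suppose that $H(t)\le\Psi_0(C^*(t))$ on $[t_0,R]$ for a non-decreasing $\Psi_0\ge0$. We apply \eqref{eq:Psi} and \eqref{eq:cancel} to the $n$ irregular resources. Lemma~\ref{lem:charging} then gives
\begin{equation}\label{eq:split}
\int_{t_0}^R\PoA(td)\,\frac{dt}{t}\le n\ln R+\int_{z_0}^\infty\Psi_0(z)\,\frac{dz}{z^2}+O(1).
\end{equation}
Here and below, $O(1)$ refers to $R\to\infty$. We will use that
\begin{equation}\label{eq:minint}
\int_{z_0}^\infty\min\{z,Z\}\,\frac{dz}{z^2}=1+\ln\frac{Z}{z_0}\qquad\text{for }Z\ge z_0 .
\end{equation}

\textbf{For $a)$:} Let $q$ be one of the $\iota$ values of $q_a$. For $t\le R$, the regular resources with $q_a=q$ have total SO cost at most $\min\{C^*(t),c'R^{q+\epsilon}\}$, with a constant $c'\ge z_0$ that does not depend on $R$. By \eqref{eq:karamata}, we can take
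\[
\Psi_0(z)=mc_\epsilon+\sum_q\Big(\frac1q+\epsilon\Big)\min\{z,c'R^{q+\epsilon}\}.
\]
Then \eqref{eq:split} and \eqref{eq:minint} yield $\Mup(\Gamma,d)\le n+\sum_q(1/q+\epsilon)(q+\epsilon)$. Letting $\epsilon\to0$ proves $a)$.

\textbf{For $b)$:} Put $\ell:=\liminf_{t\to\infty}\ln C^*(t)/\ln t$. Since $C^*(t)/t$ is non-decreasing, we have $C^*(t)\to\infty$ and $\ell\in[1,\infty]$.

Suppose that $\ell=\infty$. By \eqref{eq:karamata}, $H$ grows at most polynomially. So $H(t)\le\sqrt{C^*(t)}$ for $t\ge t_0$, after enlarging $t_0$. With $\Psi_0(z)=\sqrt z$, inequality \eqref{eq:split} gives $\Mup(\Gamma,d)\le n$.

Suppose now that $\ell<\infty$. A regular resource with $q_a<\ell$ contributes at most $t^{q_a+o(1)}=o(C^*(t))$ to $H(t)$. By \eqref{eq:karamata}, those with $q_a\ge\ell$ together contribute at most $(1/\ell+\epsilon)C^*(t)+mc_\epsilon$. After enlarging $t_0$, we thus have $H(t)\le(1/\ell+2\epsilon)C^*(t)$ for all $t\ge t_0$. As $C^*$ is non-decreasing, we can take $\Psi_0(z)=(1/\ell+2\epsilon)\min\{z,C^*(R)\}$, and obtain
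\[
\int_{t_0}^R\PoA(td)\,\frac{dt}{t}\le n\ln R+\Big(\frac1\ell+2\epsilon\Big)\ln C^*(R)+O(1).
\]
Let $R\to\infty$ along a sequence with $\ln C^*(R)/\ln R\to\ell$. This gives $\Mlo(\Gamma,d)\le n+1+2\epsilon\ell$, and $\epsilon>0$ was arbitrary.
\end{proof}

The convention in this proof applies to all statements about means in this article, including \eqref{eq:main}: unless $C^*\equiv0$, the average starts at a volume with positive SO cost. It has no effect when prices are positive at positive loads.

\subsection*{Proof of Theorem~\ref{thm:tight}}
\begin{proof}
We specify the load of each arc as a function of the logarithm $u$ of its price. Let $L\ge m$, $P\ge1$ and $\beta>0$. Let $p_1,\ldots,p_m$ be piecewise continuous functions on $\R$ with period $P$. We require that they are bounded above and below by positive constants, and have the same integral $\mu$ over a period. Put
\[
x_a(u):=\int_{-\infty}^ue^{\beta y}p_a(y)\,dy,\qquad \tau_a(x_a(u)):=e^u,\qquad\tau_a(0):=0 .
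\]
These price functions are continuous and strictly increasing. The function $t(u):=\sum_ax_a(u)$ maps $\R$ onto $(0,\infty)$. The loads $x_a(u)$ form the NE profile at volume $t(u)$, which has cost $t(u)e^u$.

We call $u$ {\em dominated} if there is an arc $a$ such that
\[
\sup_{[u-L,u]}p_b\le L^{-2}\inf_{[u,u+1]}p_a\qquad\text{for all }b\ne a .
\]

\begin{claim}\label{cl:dominated}
If $u$ is dominated, then $\ 1/\PoA(t(u))\le e^{m/L+2\beta P}/m+e^{-L}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:dominated}]
Let $\pi:=\inf_{[u,u+1]}p_a$. Reduce the load of each arc $b\neq a$ to $x_b(u-L)$, and move the released users to $a$. Their volume is at most
\[
mL\cdot L^{-2}\pi e^{\beta u}\le x_a(u+m/L)-x_a(u).
\]
Therefore
\[
C^*(t(u))\le e^{u+m/L}x_a(u+m/L)+e^{u-L}t(u).
\]
Splitting the integrals into periods shows that all $x_b(u)$ lie between $e^{-\beta P}S$ and $S$, where $S=\mu\sum_{j\ge0}e^{\beta(u-jP)}$. So $x_a(u)\le e^{\beta P}t(u)/m$. Moreover, $x_a(u+m/L)\le x_a(u+P)=e^{\beta P}x_a(u)$. Dividing by $t(u)e^u$ proves the claim.
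\end{proof}

In both parts we choose first $L$, then $P$, and finally $\beta$. If $L$ is large and $\beta P$ is small, then the bound in Claim~\ref{cl:dominated} is as close to $1/m$ as we wish.

\textbf{For $a)$:} Let $P=4Lm$ and $p_a(u)=p(u-4La)$, where $p$ has period $P$ and
\[
p(y)=\begin{cases}
1&\text{if }0\le y<2L,\\
L^{-2}&\text{if }2L\le y<4L+1,\\
L^{-4}&\text{if }4L+1\le y<P.
\end{cases}
\]
Given $u$, there is an arc $a$ such that $u-4La$ is congruent modulo $P$ to some $y\in[0,4L)$. For $b\ne a$, the values of $p_b$ on $[u-L,u]$ are values of $p$ on $[y+3L,P)$. If $y<L+1$, then these are at most $L^{-2}$, while $p=1$ on $[y,y+1]$. If $y\ge L+1$, then they equal $L^{-4}$, while $p\ge L^{-2}$ on $[y,y+1]$. So every $u$ is dominated, and $a)$ follows.

\textbf{For $b)$:} Let $n=m-1$ and $\mu=4(1-e^{-P/4})$. We put
\[
p_a(u)=\exp\Big(-\tfrac12\operatorname{dist}\big(u,\ aP/n+P\Z\big)\Big)\quad(a=1,\ldots,n),
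\qquad p_m\equiv\mu/P ,
\]
and choose $\beta=1/N$ with an integer $N\ge2$. Then $\tau_m(x)=(\beta Px/\mu)^N$ is a monomial. The inverse of $\tau_a$ has derivative $e^{(\beta-1)u}p_a(u)$ at the point $e^u$. This is non-increasing in $u$, because $\ln p_a$ is $\frac12$-Lipschitz and $\beta\le\frac12$. So each $\tau_a$ is convex.

Let $\Delta(u)$ be the distance from $u$ to $(P/n)\Z$, and let $P$ be large in terms of $L$ and $m$.
\begin{itemize}
\item If $\Delta(u)\le\ln P$, then the arc $a\le n$ with the nearest peak has $p_a\ge(eP)^{-1/2}$ on $[u,u+1]$. All other $p_b$ are at most $4/P$ on $[u-L,u]$. So $u$ is dominated.
\item If $\Delta(u)\ge4\ln P$, then $p_1,\ldots,p_n$ are at most $e^{L/2}P^{-2}$ on $[u-L,u]$, while $p_m=\mu/P$. So $u$ is dominated.
\end{itemize}
The integral of $\sum_ap_a$ over the remaining points of one period is at most $4nP^{-1/2}+32n(\ln P)/P$. Its integral over the whole period is $m\mu$. The quotient $\delta_P$ of these two numbers tends to $0$ as $P\to\infty$.

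The derivative of $\ln t(u)$ is $\sum_ap_a(u)$ times $e^{\beta u}/t(u)$. The second factor varies by a factor of at most $e^{\beta P}$ within a period, since its numerator and its denominator both increase by this factor. Each period corresponds to an interval of length $\beta P$ in $\ln t$. The points that are not dominated thus occupy at most a fraction $e^{\beta P}\delta_P$ of each such interval. Together with Claim~\ref{cl:dominated}, this proves $b)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:uniform}}

We need a truncated form of \eqref{eq:cancel}. Put $\psi(y):=1+\ln(1/y)$ for $0<y\le1$, and $\psi(y):=1/y$ for $y\ge1$. This function is decreasing, and $\psi(y)\le1/y$ for all $y>0$.

\begin{fact}\label{fact:psi}
For $c\ge0$, $w,x>0$ and $Y\ge1$,
\[
\int_0^\infty\min\{c,wz\}\,\1[xc\le z]\,\frac{dz}{z^2}\le w\,\psi(wx)
\qquad\text{and}\qquad
\int_0^Y\psi(y)\,dy=2+\ln Y .
\]
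\end{fact}
\begin{proof}
The first integral vanishes for $c=0$. For $c>0$ and $wx\ge1$, it equals $\int_{xc}^\infty cz^{-2}dz=1/x$. For $c>0$ and $wx<1$, splitting it at $z=c/w$ gives $w\ln(1/(wx))+w$. The second identity is a direct computation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Replacing $r(a,\cdot)$ by $r(a,\cdot)/b$ and $\tau_a(x)$ by $b\,\tau_a(bx)$, for a constant $b>0$, changes no strategy cost. So we may assume that all positive $r(a,s)$ lie in $[1,\kappa]$.

We may also assume that $C^*>0$ on $B:=(t_0,t_1]$. Indeed, if $C^*$ vanishes on an initial part $(t_0,t')$ of $B$, then this part contributes $\ln(t'/t_0)$ to the integral, and replacing $t_0$ by $t'$ lowers both bounds by at least this amount.

Put $v(t):=\max\{C^*(t),\tilde C(t)/\theta\}$. The integral in the theorem equals $\int_B\lambda(t)/v(t)\,dt$. Number the groups so that $d_1\le\cdots\le d_K$, and define
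\[
D_k:=d_1+\cdots+d_k,\qquad J_k:=(\kappa t_1D_{k-1},\kappa t_1D_k],\qquad w_k:=\frac{\theta}{t_0d_k},
\]
where $D_0=0$. Let $w(x):=w_k$ for $x\in J_k$. This function is non-increasing.

Fix $t\in B$ and put $z:=v(t)$. Let $\tilde f$ and $f^*$ be an NE and an SO profile for $td$, and put $\pi_a:=\tau_a(\tilde f_a)$. Since $td_kL_k(t)\le\tilde C(t)\le\theta z$, we have $L_k(t)\le w_kz$. It follows that
\begin{equation}\label{eq:truncated}
L_k(t)\le\sum_ar(a,s)\min\{\pi_a,w_kz\}\qquad\text{for all }s\in\S_k .
\end{equation}
Indeed, if $\pi_a>w_kz$ for some $a$ with $r(a,s)>0$, then this summand alone is at least $L_k(t)$. Otherwise the sum equals $\tau_s(\tilde f)\ge L_k(t)$.

Multiply \eqref{eq:truncated} by $f_s^*$ and sum over all strategies. Group $k$ consumes at most $\kappa t_1d_k$ units of a resource $a$. Arrange the consumptions of the groups $1,\ldots,K$ consecutively in $(0,f_a^*]$. That of group $k$ then lies in $(0,\kappa t_1D_k]$, where $w\ge w_k$. Hence
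\[
\tilde C(t)\le\sum_a\int_0^{f_a^*}\min\{\pi_a,w(x)z\}\,dx .
\]
Moreover, $\tilde C(t)-\Phi(t)=\sum_a\int_0^\infty(\pi_a-\tau_a(x))^+dx$. We subtract this and use that $\min\{\pi,y\}-(\pi-c)^+\le\min\{c,y\}$. We obtain
\[
\Phi(t)\le\sum_a\int_0^{f_a^*}\min\{\tau_a(x),w(x)z\}\,dx .
\]
For $x\le f_a^*$ we have $x\tau_a(x)\le C^*(t)\le z$. So $\Phi(t)\le\Psi(v(t))$, where
\[
\Psi(z):=\sum_a\sum_k\int_{J_k}\min\{\tau_a(x),w_kz\}\,\1[x\tau_a(x)\le z]\,dx .
\]
Lemma~\ref{lem:charging} with $z_0=0$ and Fact~\ref{fact:psi} now give
\[
\int_B\frac{\lambda(t)}{v(t)}\,dt\le m\sum_k\int_{J_k}w_k\psi(w_kx)\,dx .
\]
Since $\psi$ is decreasing and $w_k|J_k|=\kappa\theta t_1/t_0$, each of the $K$ integrals is at most $2+\ln(\kappa\theta t_1/t_0)$. This is the second bound. Since $w_k\psi(w_kx)\le1/x$, the integrals with $k\ge2$ also sum to at most $\ln(D_K/D_1)$. This gives the first bound.
\end{proof}

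\subsection*{Proof of Theorem~\ref{thm:weak}}
\begin{proof}
The additional ingredient is that a flow can be augmented by $h$ without changing any load by more than $h$. Englert, Franke and Olbrich \cite{EFO} exploited this property of single OD pairs in their sensitivity analysis.

Here $\lambda(t)$ is the common cost of all used paths in an NE profile. Put $\delta:=R/\theta$ and $\alpha:=e^{-3}$. If $t\le R$ and $\PoA(t)>\theta$, then $t$ belongs to
\[
B:=\{t>0:C^*(t)<\delta\lambda(t)\}.
\]
We show that $|B|\le7m\delta$. For $z>0$, let $B_z:=\{t\in B:\alpha z<\lambda(t)\le z\}$ and
\[
\Psi(z):=\sum_a\int_0^{\delta/\alpha}\min\{\tau_a(x),z\}\,\1[x\tau_a(x)\le\delta z]\,dx .
\]

\begin{claim}\label{cl:augment}
$\int_{B_z}(\lambda(t)-\alpha z)\,dt\le\Psi(z)$ for each $z>0$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:augment}]
Take $t'<t$ in $B_z$, and put $h:=t-t'$. Replace all prices by $\hat\tau_a:=\min\{\tau_a,z\}$. In an NE profile for $t'$ or $t$, each used arc has price at most $z$. The cost of any path is either unchanged or still at least $z$. So these profiles remain NE profiles with the same potentials, and $\Phi(t)$ is also the least potential at volume $t$ for the prices $\hat\tau_a$.

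Let $\tilde f$ be an NE profile for $t'$, and let $f^*$ be an SO profile for $t$ with respect to the original prices. If we reverse the arcs with $f_a^*<\tilde f_a$, then $(|f_a^*-\tilde f_a|)_{a\in A}$ is an $o$-$o'$ flow of value $h$. Decompose it into simple paths and cycles, and augment $\tilde f$ along the paths only. This yields a flow $g$ of value $t$ in $G$ such that $g_a$ lies between $\tilde f_a$ and $f_a^*$, and $|g_a-\tilde f_a|\le h$. Removing cycles from $g$ gives a feasible profile without raising any load. Hence
\[
\Phi(t)-\Phi(t')\le\sum_{a:\,g_a>\tilde f_a}\int_{\tilde f_a}^{g_a}\hat\tau_a(x)\,dx ,
\]
and $g_a\le f_a^*$ for each arc in this sum.

An arc with $f_a^*>\delta/\alpha$ contributes at most $h\tau_a(f_a^*)\le h(\alpha/\delta)f_a^*\tau_a(f_a^*)$. As $C^*(t)\le\delta z$, these arcs together contribute at most $h\alpha z$. The other arcs contribute at most $\Psi(z)$, because $x\tau_a(x)\le C^*(t)\le\delta z$ for $x\le f_a^*$. By Lemma~\ref{lem:charging}~$a)$, we obtain
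\[
\int_{t'}^t(\lambda(u)-\alpha z)\,du\le\Psi(z).
\]
The integrand is positive on $[t',t]$, since $\lambda$ is non-decreasing. Letting $t'$ and $t$ approach the infimum and the supremum of $B_z$ proves the claim.
\end{proof}

We integrate Claim~\ref{cl:augment} against $z^{-2}dz$ over $(0,\infty)$. Each $t\in B$ has $\lambda(t)>0$, and receives on the left side the weight
\[
\int_{\lambda(t)}^{\lambda(t)/\alpha}(\lambda(t)-\alpha z)\,\frac{dz}{z^2}=1-\alpha-\alpha\ln\frac1\alpha=1-4e^{-3}.
\]
By Fact~\ref{fact:psi}, the right side is at most $m\int_0^{\delta/\alpha}\psi(x/\delta)\,dx=5m\delta$. So $|B|\le5m\delta/(1-4e^{-3})\le7m\delta$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:topology}}
\begin{proof}
\textbf{Step 1: the upper bounds in $a)$ and $c)$.}

If an inner vertex has exactly one incoming and one outgoing arc, we merge these arcs and add their price functions. This changes neither $\nu$ nor the PoA. When no such vertex is left, all inner vertices have degree at least $3$. Then $2|A|\ge3(|V|-2)+2=3(|A|-\nu)+2$, i.e., $|A|\le3\nu-2$. Theorem~\ref{thm:main} now gives the upper bound in $a)$. For $\nu\ge2$ we have $3\nu-2\le4(\nu-1)$, and Theorem~\ref{thm:weak} gives the upper bound in $c)$. For $\nu=1$ only one arc is left, and the PoA is $1$.

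\textbf{Step 2: the upper bound for series-parallel networks.}

For $z>0$, put
\[
I_G(R,z):=\int_0^R\frac{\lambda(t)}{\max\{z,C^*(t)\}}\,dt .
\]
We show by induction that $I_G(R,z)\le\nu(G)\ln R+O(1)$ for each fixed $z$. If $C^*\equiv0$, then $\lambda\equiv0$ and this is trivial. Otherwise $C^*(t)\to\infty$, so the integrand equals $\PoA(t)/t$ for large $t$. The assertion is then equivalent to
\begin{equation}\label{eq:sp}
\int_{t_0}^R\PoA(t)\,\frac{dt}{t}\le\nu(G)\ln R+O(1)
\end{equation}
for all sufficiently large fixed $t_0$. Note that \eqref{eq:sp} also holds when $C^*\equiv0$, and that it implies $\Lambda(G)\le\nu(G)$.

A single arc has PoA $1$. Let $G$ be composed of $G_1$ and $G_2$, whose quantities carry the subscripts $1$ and $2$, and assume that $C^*\not\equiv0$.

In a series composition, $\nu(G)=\nu(G_1)+\nu(G_2)-1$, and both the NE costs and the SO costs add up. So
\[
\PoA(t)\le\max\{\PoA_1(t),\PoA_2(t)\}\le\PoA_1(t)+\PoA_2(t)-1,
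\]
which gives \eqref{eq:sp}.

In a parallel composition, $\nu(G)=\nu(G_1)+\nu(G_2)$. Let $z_0:=C^*(t_0)>0$ and $t_0\le t\le R$. An SO profile splits $t$ into volumes $u_1$ and $u_2$ with $C_i^*(u_i)\le C^*(t)$. As the $C_i^*$ are non-decreasing, we have $\Phi(t)\le\Phi_1(u_1)+\Phi_2(u_2)\le\Psi(C^*(t))$ with
\[
\Psi(z):=\sum_{i=1}^2\int_0^R\lambda_i(u)\,\1[C_i^*(u)\le z]\,du .
\]
By Lemma~\ref{lem:charging} and Tonelli's theorem, the left side of \eqref{eq:sp} is at most $I_{G_1}(R,z_0)+I_{G_2}(R,z_0)$. This completes the induction.

\textbf{Step 3: prices from growing capacities.}

All lower bounds use the following construction. Consider a finite or infinite sequence $0=X^0\le X^1\le\cdots$ in $\R^A$, together with numbers $0=T_0<T_1<\cdots$ and arcs $e_1,e_2,\ldots$. In the infinite case, we require $X_a^j\to\infty$ for each arc $a$. We call step $j$ {\em binding} if
\begin{itemize}
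\item[$B1)$] some flow of value $T_j$ has loads at most $X^j$, and
\item[$B2)$] every flow with loads at most $X^j$, and with load at most $X^{j-1}_{e_j}$ on $e_j$, has value at most $T_{j-1}$.
\end{itemize}

\begin{claim}\label{cl:steps}
For each $\eta\in(0,1)$ there are price functions such that, for each binding step $j$,
\[
\frac{1}{\PoA(t)}\le\frac{X^j_{e_j}}{t}+\eta\qquad\text{whenever }T_{j-1}<t\le\frac{T_j}{1+\eta}.
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:steps}]
Let $M:=m/\eta$. For $x\in(X_a^{j-1},X_a^j]$, put $\sigma_a(x):=M^j$ if $a=e_j$, and $\sigma_a(x):=M^{j-1}$ otherwise. If the sequence ends with step $J$, put $\sigma_a(x):=M^J$ for $x>X_a^J$. Each $\sigma_a$ is a non-decreasing step function that is constant near $0$, and we extend it continuously to $0$. The average
\[
\tau_a(x):=\int_0^1\sigma_a\big((1+\eta y)x\big)\,dy
\]
is continuous and non-decreasing, with $\sigma_a(x)\le\tau_a(x)\le\sigma_a((1+\eta)x)$.

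Let $t>T_{j-1}$. By $B2)$, an NE profile loads some arc $a$ beyond $X_a^j$, or loads $e_j$ beyond $X^{j-1}_{e_j}$. That arc has price at least $M^j$. So $\tilde C(t)\ge tM^j$.

Let $t\le T_j/(1+\eta)$, and scale the flow from $B1)$ down to value $t$. Then $e_j$ has price at most $M^j$, and all other arcs have price at most $M^{j-1}$. So $C^*(t)\le M^jX^j_{e_j}+mtM^{j-1}$. The claim follows by division.
\end{proof}

Fix a topological order of the vertices. It starts with $o$ and ends with $o'$. A {\em forward cut} is the set of arcs that leave a non-empty proper initial segment of this order. Each $o$-$o'$ path meets each forward cut exactly once, and each arc lies in some forward cut. Considering a forward cut that contains $e_j$, we obtain:
\begin{itemize}
\item[$(*)$] Step $j$ is binding if $X^j$ is itself a flow of value $T_j$, and $X^j_{e_j}-X^{j-1}_{e_j}=T_j-T_{j-1}$.
\end{itemize}
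A {\em step of size $h$ along a path $Q$} raises $T$ by $h$, raises $X$ by $h$ on the arcs of $Q$, and has its arc $e_j$ on $Q$. By $(*)$, it is binding if $X^{j-1}$ is a flow of value $T_{j-1}$.

Next, we choose $o$-$o'$ paths $Q_1,\ldots,Q_\nu$ that cover $G$, such that each $Q_i$ contains an arc $a_i$ that is on no earlier path. Let $Q_1$ be arbitrary. Suppose that the union $H$ of the chosen paths is not yet $G$. Follow an $o$-$o'$ path that is not contained in $H$, from its first arc outside $H$ until it next reaches a vertex of $H$. Complete this segment within $H$ to an $o$-$o'$ walk. This walk is a path, since $G$ is acyclic. Adding it raises $\nu(H)$ by exactly $1$. So the process ends with $\nu$ paths.

\textbf{Step 4: the lower bound in $c)$.}

Let $\nu\ge2$ and $h:=\frac R4\min\{1/\theta,1/(\nu-1)\}$. Make one step of size $R-(\nu-1)h\ge3R/4$ along $Q_1$. Then, for $j=2,\ldots,\nu$, make a step of size $h$ along $Q_j$ with $e_j=a_j$. For these steps, $X^j_{e_j}=h$. So Claim~\ref{cl:steps} gives $1/\PoA(t)\le1/(3\theta)+\eta$ on a subset of $(0,R]$ of measure at least $(\nu-1)(h-\eta R)$. A sufficiently small $\eta$ proves the bound.

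\textbf{Step 5: the lower bound in $a)$.}

Let $\omega\in(0,1)$ and $0<\gamma\le\omega$. Choose weights $w_1,\ldots,w_\nu$ with sum $1$ and $w_{i+1}=\omega w_i$. Put $W_i:=w_i+\cdots+w_\nu$, so that $w_i/W_i\ge1-\omega$.

Let $X^1$ be the flow that sends $w_i$ along each $Q_i$, let $T_1=1$, and let $e_1$ be arbitrary. We continue in rounds $l=0,1,2,\ldots$. In round $l$ we make, for $i=1,\ldots,\nu$, a step of size $\gamma(1+\gamma)^lw_i$ along $Q_i$ with arc $a_i$. Round $l$ thus leads from $(1+\gamma)^lX^1$ to $(1+\gamma)^{l+1}X^1$, and all its steps are binding.

During round $l$, we have $t\ge(1+\gamma)^l$ and $X_{a_i}\le(1+\gamma)^{l+1}W_i$. By Claim~\ref{cl:steps}, the step along $Q_i$ gives $\PoA(t)\ge1/((1+\gamma)W_i+\eta)$ on an interval whose length in $\ln t$ is at least $\gamma w_i/(1+\gamma)-\eta$. A whole round has length $\ln(1+\gamma)\le\gamma$ in $\ln t$. For small $\eta$, the lower mean is therefore at least
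\[
\frac1\gamma\sum_{i=1}^\nu\frac{\gamma w_i/(1+\gamma)-\eta}{(1+\gamma)W_i+\eta}.
\]
Letting first $\eta\to0$ and then $\gamma\to0$ gives $\Lambda(G)\ge\sum_iw_i/W_i\ge(1-\omega)\nu$. Since $\omega$ was arbitrary, $\Lambda(G)\ge\nu$.

\textbf{Step 6: networks that are not series-parallel.}

An acyclic network that is not series-parallel contains a subdivision of the Wheatstone graph \cite{Duffin,VTL}. This means that there are distinct vertices $v_1,\ldots,v_4$ and internally disjoint directed paths $P_{12},P_{13},P_{23},P_{24},P_{34}$, where $P_{ij}$ leads from $v_i$ to $v_j$. Let $P_0$ consist of a path from $o$ to $v_1$ and a path from $v_4$ to $o'$, each possibly without arcs. By acyclicity, these meet the subdivision only in $v_1$ and $v_4$. We start the choice of paths in Step 3 with
\begin{gather*}
Q_1=P_0\cup P_{13}\cup P_{34},\qquad Q_2=P_0\cup P_{12}\cup P_{24},\\
Q_3=P_0\cup P_{12}\cup P_{23}\cup P_{34}.
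\end{gather*}
Their union $H$ has $\nu(H)=3$, so the process again ends with $\nu$ paths.

We modify round $l$ of Step 5. Put $h:=\gamma(1+\gamma)^lw_2$. We reduce the size of the step along $Q_1$ by $h$, and replace the step along $Q_2$ by two steps, each of which raises $T$ by $h$.
\begin{itemize}
\item The first raises $X$ by $h$ on $P_0\cup P_{13}\cup P_{24}$. Its arc $e_j$ is the last arc of $P_{24}$. To verify $B1)$, take the flow $X^{j-1}$, add $h$ on the raised arcs and subtract $h$ on $P_{23}$. This is a flow of value $T_j$, because the load on $P_{23}$ was at least $(1+\gamma)^lw_3\ge h$. To verify $B2)$, consider the forward cut defined by the vertices before $v_4$. Its only raised arc is $e_j$, and $X^{j-1}$ sums to $T_{j-1}$ on it.
\item The second raises $X$ by $h$ on $P_0\cup P_{12}\cup P_{34}$. Its arc is the first arc of $P_{12}$. The two steps together add $h$ along $Q_1$ and $h$ along $Q_2$. So $X$ is a flow again, and this step is binding by $(*)$.
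\end{itemize}
The rest of the round is unchanged. The arcs of the two new steps are not on $Q_1$, so their entries in $X$ are at most $(1+\gamma)^{l+1}W_2$. The computation of Step 5 now gives
\[
\Lambda(G)\ge\frac{w_1-w_2}{W_1}+\frac{2w_2}{W_2}+\sum_{i=3}^\nu\frac{w_i}{W_i}.
\]
The right side tends to $\nu+1$ as $\omega\to0$. Together with Steps 2 and 5, this proves $b)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:atomic}}
\begin{proof}
For a set $U$ of players, let $C^*(U)$ be the least total cost. Let $\Phi(U)$ be the minimum of Rosenthal's potential $\sum_a\sum_{x=1}^{f_a}\tau_a(x)$, where $f_a$ is the number of users of $a$. A minimizer is a pure Nash equilibrium \cite{Rosenthal}. Removing player $i$ from it lowers the potential by her cost. So this cost is at most $\Phi(U)-\Phi(U\setminus\{i\})$.

Let $U_j$ consist of the first $j$ players of a uniformly random order, and put $\Delta_j:=\Phi(U_j)-\Phi(U_{j-1})\ge0$. Given $U_j$, the $j$-th player is uniformly distributed in $U_j$. Hence
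\[
\frac{\mathbb{E}[\PoS(U_j)]}{j}\le\mathbb{E}\Big[\frac{\Delta_j}{C^*(U_j)}\Big].
\]
Put $\Psi(z):=\sum_a\sum_{x=1}^N\tau_a(x)\1[x\tau_a(x)\le z]$. Evaluating the potential at an optimal profile gives $\Phi(U)\le\Psi(C^*(U))$. For each fixed order and each $z$, the sum of the $\Delta_j$ with $C^*(U_j)\le z$ is at most $\Phi(U_j)$ for the largest such $j$, and thus at most $\Psi(z)$. Therefore
\[
\sum_{j=1}^N\frac{\Delta_j}{C^*(U_j)}\le\int_0^\infty\Psi(z)\,\frac{dz}{z^2}=m\sum_{x=1}^N\frac1x .
\]
Taking expectations completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMW}
M.~Beckmann, C.~B. McGuire, and C.~B. Winsten.
\newblock {\em Studies in the Economics of Transportation}.
\newblock Yale University Press, 1956.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\newblock {\em Regular Variation}.
\newblock Cambridge University Press, 1987.

\bibitem{CCMS}
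R.~Colini-Baldeschi, R.~Cominetti, P.~Mertikopoulos, and M.~Scarsini.
\newblock When is selfish routing bad? The price of anarchy in light and heavy traffic.
\newblock {\em Operations Research}, 68(2):411--434, 2020.

\bibitem{CCS}
R.~Colini-Baldeschi, R.~Cominetti, and M.~Scarsini.
\newblock On the price of anarchy of highly congested nonatomic network games.
\newblock In {\em SAGT 2016}, Lecture Notes in Computer Science 9928, pages 117--128, 2016.

\bibitem{CDS}
R.~Cominetti, V.~Dose, and M.~Scarsini.
\newblock The price of anarchy in routing games as a function of the demand.
\newblock {\em Mathematical Programming}, 203:531--558, 2024.

\bibitem{Duffin}
R.~J. Duffin.
\newblock Topology of series-parallel networks.
\newblock {\em Journal of Mathematical Analysis and Applications}, 10:303--318, 1965.

\bibitem{EFO}
M.~Englert, T.~Franke, and L.~Olbrich.
\newblock Sensitivity of Wardrop equilibria.
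\newblock {\em Theory of Computing Systems}, 47:3--14, 2010.

\bibitem{Friedman}
E.~J. Friedman.
\newblock Genericity and congestion control in selfish routing.
\newblock In {\em 43rd IEEE Conference on Decision and Control}, pages 4667--4672, 2004.

\bibitem{HR}
M.~Haviv and T.~Roughgarden.
\newblock The price of anarchy in an exponential multi-server.
\newblock {\em Operations Research Letters}, 35(4):421--426, 2007.

\bibitem{KP}
E.~Koutsoupias and C.~Papadimitriou.
\newblock Worst-case equilibria.
\newblock In {\em STACS 1999}, Lecture Notes in Computer Science 1563, pages 404--413, 1999.

\bibitem{LRTW}
H.~Lin, T.~Roughgarden, \'E.~Tardos, and A.~Walkover.
\newblock Stronger bounds on Braess's paradox and the maximum latency of selfish routing.
\newblock {\em SIAM Journal on Discrete Mathematics}, 25(4):1667--1686, 2011.

\bibitem{Rosenthal}
R.~W. Rosenthal.
\newblock A class of games possessing pure-strategy Nash equilibria.
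\newblock {\em International Journal of Game Theory}, 2(1):65--67, 1973.

\bibitem{Rough}
T.~Roughgarden.
\newblock The price of anarchy is independent of the network topology.
\newblock {\em Journal of Computer and System Sciences}, 67(2):341--364, 2003.

\bibitem{RT}
T.~Roughgarden and \'E.~Tardos.
\newblock How bad is selfish routing?
\newblock {\em Journal of the ACM}, 49(2):236--259, 2002.

\bibitem{VTL}
J.~Valdes, R.~E. Tarjan, and E.~L. Lawler.
\newblock The recognition of series parallel digraphs.
\newblock {\em SIAM Journal on Computing}, 11(2):298--313, 1982.

\bibitem{WSW}
J.~Wang, H.~Shao, and T.~Wu.
\newblock Regularity of the price of anarchy in routing games over the multivariate demand space.
\newblock arXiv:2610.16185, 2026.

\bibitem{Wardrop}
J.~G. Wardrop.
\newblock Some theoretical aspects of road traffic research.
\newblock {\em Proceedings of the Institution of Civil Engineers, Part II}, 1:325--378, 1952.

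\bibitem{WS}
T.~Wu and D.~Starobinski.
\newblock On the price of anarchy in unbounded delay networks.
\newblock In {\em Workshop on Game Theory for Communications and Networks (GameNets)}, 2006.

\bibitem{WMCX}
Z.~Wu, R.~H. M\"ohring, Y.~Chen, and D.~Xu.
\newblock Selfishness need not be bad.
\newblock {\em Operations Research}, 69(2):410--435, 2021.

\bibitem{WMX}
Z.~Wu, R.~H. M\"ohring, and D.~Xu.
\newblock Selfishness need not be bad: a general proof.
\newblock arXiv:1805.07762, 2018.

\end{thebibliography}
\end{document}
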